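\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbf L}
\newcommand\Gm{\mathbf G_m}
\newcommand\KV{K_0(\mathrm{Var})}
\newcommand\sst{\mathrm{sst}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\ft{\mathfrak t}
\newcommand\fa{\mathfrak a}
\newcommand\fs{\mathfrak s}
\newcommand\eps{\varepsilon}

\title[MPS formula for reductive group actions]{The MPS degeneration formula for reductive group actions and quivers with relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The motivic Manschot--Pioline--Sen formula of Reineke, Stoppa and Weist reduces the class of a stack of semistable quiver representations to thin dimension vectors, in a localized Grothendieck ring. We prove such a formula for every connected reductive group acting on an arbitrary, possibly singular, variety with a linearization. It holds in the Grothendieck ring of varieties without any localization, for semistable loci as well as for their orbit spaces. In particular we obtain the MPS formula for quivers with arbitrary relations, in a form which we show to be optimal. Finally we construct an explicit correspondence between the trees indexing the abelian terms of the formula and tropical curves, answering a question of the same authors.
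\end{abstract}
\maketitle

\section{Introduction}

\noindent The MPS degeneration formula, found by Manschot, Pioline and Sen \cite{mps} in their study of multi-centered black holes, writes the Poincar\'e polynomial of a moduli space of stable quiver representations as a combination of those of moduli spaces with thin dimension vectors. Reineke, Stoppa and Weist \cite[Theorem 3.5]{rsw} lifted it to an identity of motives for all quivers, dimension vectors and stabilities. Mozgovoy and Reineke \cite{mr} later explained this identity by abelian wall-crossing.

Both proofs use that the representations form a vector space, so that a Harder--Narasimhan stratum is built from a vector bundle over smaller semistable loci. This fails as soon as relations are imposed. Both also work in a ring where the class $\LL$ of the affine line and all $\LL^k-1$ are inverted. This loses information, since $\LL$ is a zero divisor \cite{bo}, and since no motivic measure with $\LL\mapsto1$ extends to that ring.

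Our main result, Theorem \ref{main}, removes these two restrictions, and also the restriction to quivers. Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$, and let $Y$ be a $G$-variety with a linearization. The thin dimension vectors are replaced by the subtori $T^w$ fixed by the elements $w\in W$. For the semistable loci we obtain
\begin{equation}\label{i1}
|W|\,[Y^\sst(G)]=\sum_{w\in W}g_w(\LL)\,[Y^\sst(T^w)]
\end{equation}
in the Grothendieck ring of varieties itself. Here $g_w$ is the graded trace of $w$ on the cohomology of the flag variety. Nothing is assumed about singularities or stabilizers. The corresponding identity for the quotients (Corollary \ref{quot}) does not follow from \eqref{i1}, because we may not divide by $\LL-1$. We deduce both from one identity between classes of orbit spaces, graded by the dimension of the stabilizer.

The comparison of $G$ with $T$ has a long history in cohomology; see Ellingsrud and Str{\o}mme \cite{es}, Brion \cite{br}, Martin \cite{ma} and, for the equivariant intersection cohomology of singular varieties, Brion and Joshua \cite{bj}. These results concern the action of $W$ on cohomology or Chow groups, and they do not give identities between classes of varieties. Our proof follows \cite{rsw} in comparing two recursions of Harder--Narasimhan type. The first new point is to allow any variety mapping equivariantly to a representation, which lets the induction run without vector bundles. The second is that the weighted sum of orbit spaces commutes with parabolic induction (Lemma \ref{ind}). The grading by stabilizers and the M\"obius inversion over subtori used there are borrowed from Joyce \cite{jo}.

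In Section \ref{quivers} we return to quivers and obtain the MPS formula with arbitrary relations (Theorem \ref{rel}), which contains \cite[Theorem 3.5]{rsw}. Every universal linear relation between the classes of the moduli spaces involved is a multiple of ours (Proposition \ref{opt}). Since $\LL-1$ is not inverted, the MPS formula for Euler characteristics lifts to derived categories (Corollary \ref{cat}).

Section \ref{trop} concerns the abelian terms for complete bipartite quivers. Their Euler characteristics count stable trees, and they equal certain counts of tropical curves \cite[Proposition 4.3]{rsw}. A direct correspondence is asked for in \cite[Section 6]{rsw} and is found there in two families of examples. We construct one in general (Theorem \ref{bij}).

\section{Recollections and notation}

\subsection{The Grothendieck ring}
Varieties are complex and may be reducible. We write $\KV$ for their Grothendieck ring and $\LL=[\mathbb A^1]$. A bijective morphism is an isomorphism on suitable locally closed pieces, so it preserves classes. The virtual Poincar\'e polynomial is a ring homomorphism $\KV\to\Z[t]$ with $\LL\mapsto t^2$. In particular $\Z[\LL]\subset\KV$ is a polynomial ring.

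\subsection{Semistability}
Let $G$ be a connected reductive group, $T$ a maximal torus of dimension $r$, and $W$ the Weyl group. Let $\ft$ be the space of rational cocharacters of $T$, with a fixed $W$-invariant rational inner product. Subspaces $\fa\subset\ft$ correspond to subtori. The centralizer $G_\fa$ of such a subtorus is a Levi subgroup, and its Weyl group $W_\fa$ is the pointwise stabilizer of $\fa$. For $w\in W$, let $T^w$ be the subtorus corresponding to the fixed space $\ft^w$, and let $r_w$ be its dimension.

By a \emph{linearization} of a $G$-variety $Y$ we mean any equivariant morphism
\[Y\to\PP(V')\times V'',\]
where $V'$ and $V''$ are representations of $G$. For a reductive subgroup $H\subset G$, let $Y^\sst(H)$ be the set of points at whose image some $H$-invariant section of some $\mathcal O(m)$, $m>0$, does not vanish. Closed embeddings give the usual semistable loci of varieties which are projective over an affine variety.

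We also use the setting of \cite{king}. Let $V$ be a representation and $\chi$ a rational character of $G$. A vector $v$ is $\chi$-semistable for $H$ if $\langle\chi,\gamma\rangle\geq0$ for every one-parameter subgroup $\gamma$ of $H$ such that $\lim_{t\to0}\gamma(t)v$ exists. Equivalently, some $H$-semi-invariant whose weight is a positive multiple of $\chi$ does not vanish at $v$. For an equivariant morphism $Y\to V$ we again write $Y^\sst(H)$ for the preimage of this locus.

For $\beta\in\ft$ let $V_\beta$ be the sum of the weight spaces on which $\beta$ is non-negative. Let $V^\beta$ be the sum of those on which $\beta$ vanishes, and $p_\beta:V_\beta\to V^\beta$ the projection. Let $P_\beta$ be the parabolic subgroup defined by $\beta$, with Levi subgroup $G_\beta$. Then $\chi_\beta=\chi+(\beta,\cdot)$ is a rational character of $G_\beta$. We denote by $V_\beta^\sst$ the preimage under $p_\beta$ of the $\chi_\beta$-semistable locus for $G_\beta$. The following is due to Kempf, Hesselink, Kirwan and Ness \cite{ke,he,ki,ne}; see \cite[Section 2]{ho} for the present setting.

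\begin{thm}\label{hess}
The set $V_\beta^\sst$ is $P_\beta$-stable, and it is empty for all but finitely many $\beta$. The natural map
\[\coprod_{\beta\in\ft/W}G\times^{P_\beta}V_\beta^\sst\longrightarrow V\]
is bijective, and each piece has locally closed image. The piece $\beta=0$ is the semistable locus.
\end{thm}

\subsection{Quivers}\label{qnot}
We keep the notation of \cite{rsw}. Let $Q$ be a finite quiver with a stability $\Theta$, and let $d$ be a dimension vector. The group $G_d=\prod_j\GL_{d_j}$ acts on the space $R_d(Q)$ of representations. Slope semistability is $\chi$-semistability for a character $\chi$ of $G_d$ \cite{king}. We call $d$ \emph{$\Theta$-coprime} if no $0<e<d$ has the slope of $d$.

Fix a vertex $i$ with $n=d_i>0$, and write $G_d=G'\times\GL_n$. A partition $\lambda\vdash n$ splits $\C^n$ into blocks of sizes $\lambda_j$. Let $T_\lambda$ be the torus which scales each block. In \cite[Section 3.2]{rsw} one finds a quiver $\widehat Q$ with a stability, and a dimension vector $\widehat d(\lambda)$ in which $i$ is replaced by one thin vertex for each block, such that
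\[R_{\widehat d(\lambda)}(\widehat Q)=R_d(Q),\qquad G_{\widehat d(\lambda)}=G'\times T_\lambda.\]
Semistability for $\widehat Q$ is $\chi$-semistability for this subgroup. If $d$ is coprime, then so is $\widehat d(\lambda)$. We write $\eps_\lambda$ for the sign of a permutation of cycle type $\lambda$, and $z_\lambda$ for the order of its centralizer.

\section{Motivic MPS formula for reductive groups}

\subsection{Some Weyl group identities}
Let $\eps$ be the sign character of $W$. Put $\pi_W(q)=\sum_wq^{\ell(w)}$, so that $\pi_W(\LL)$ is the class of the flag variety of $G$. Define
\[c_w(q)=\frac{\eps(w)\,\pi_W(q)}{\det(q-w\mid\ft/\ft^w)},\qquad g_w(q)=(q-1)^{r-r_w}c_w(q).\]
We write $c_w^G$ when the group matters. If $P$ is a parabolic subgroup with Levi subgroup $H\supset T$, then
\begin{equation}\label{levi}
c_w^G(\LL)=[G/P]\,c_w^H(\LL)\qquad\text{for }w\in W_H.
\end{equation}

\begin{lem}\label{molien}
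Both $c_w$ and $g_w$ lie in $\Z[q]$, and $\sum_wg_w=|W|$. Equivalently,
\[\sum_{w\in W}\frac{\eps(w)}{\det(q-w\mid\ft)}=\frac{\rho(W)}{(q-1)^r},\qquad\text{where }\rho(W)=\frac{|W|}{\pi_W(q)}.\]
\end{lem}

\begin{proof}
By Chevalley's theorem, $\Q[\ft]$ is the tensor product of the coinvariant algebra and of $\Q[\ft]^W$. The latter has Hilbert series $(1-q)^{-r}\pi_W(q)^{-1}$. Hence the graded trace of $w$ on the coinvariant algebra is
\[\frac{(1-q)^r\pi_W(q)}{\det(1-qw)}=g_w(q).\]
So $g_w\in\Z[q]$. The average of the $g_w$ is $1$, because the only invariants in the coinvariant algebra are the constants. Finally $\det(q-w\mid\ft/\ft^w)$ is monic and does not vanish at $q=1$, so $c_w\in\Z[q]$ as well.
\end{proof}

\subsection{Orbit classes}
Let a torus $S$ act on a variety $Z$. By the generic slice theorem \cite[Proposition 4.10]{th}, there is a finite partition into invariant locally closed subsets
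\begin{equation}\label{slice}
Z=\coprod_\alpha Z_\alpha,\qquad Z_\alpha\simeq(S/S_\alpha)\times O_\alpha,
\end{equation}
where $S_\alpha$ is a closed subgroup and $S$ acts trivially on $O_\alpha$. We define the \emph{orbit class}
\[\{Z/S\}=\sum_\alpha[O_\alpha]\,u^{\dim S_\alpha}\in\KV[u].\]
Passing to common refinements shows that it does not depend on \eqref{slice}. It is additive in $Z$ and is preserved by equivariant bijective morphisms. Replacing each $u^k$ by $(\LL-1)^{\dim S-k}$ gives back $[Z]$. If all stabilizers are finite and a geometric quotient exists, then $\{Z/S\}$ is the class of that quotient.

Call a $T$-variety \emph{elementary} if it is partitioned into finitely many tori $E$, on each of which $T$ acts by translation through a homomorphism $T\to E$. Let $\mathfrak k_E\subset\ft$ be the subspace given by the kernel of this homomorphism. The image of $T^w$ is a direct factor of $E$, so
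\begin{equation}\label{elem}
\{E/T^w\}=(\LL-1)^{\dim E-r_w+k}\,u^k,\qquad k=\dim(\mathfrak k_E\cap\ft^w).
\end{equation}
Thus the orbit classes of elementary varieties lie in $\Z[\LL,u]$, and identities between them may be checked in $\Q(\LL)[u]$.

For any $T$-variety $Z$ we put
\[\Phi_G(Z)=\sum_{w\in W}c_w^G(\LL)\,\{Z/T^w\}.\]

\begin{lem}\label{mob}
Let $Z$ be elementary. Let $\mathcal F$ be a finite $W$-stable set of subspaces of $\ft$ which is closed under intersection and contains all $\ft^w$ and all $\mathfrak k_E$. Define a $W$-invariant function $f$ on $\mathcal F$ recursively by
\[\sum_{\fa\in\mathcal F,\ \fa\subset\mathfrak b}f(\fa)=\big(u(\LL-1)\big)^{\dim\mathfrak b}\qquad(\mathfrak b\in\mathcal F).\]
Writing $Z^\fa$ for the fixed locus of the subtorus $\fa$, and evaluating $\rho$ at $q=\LL$, we have
\[\Phi_G(Z)=\frac{\pi_W(\LL)}{(\LL-1)^r}\sum_{\fa\in\mathcal F}f(\fa)\,\rho(W_\fa)\,[Z^\fa].\]
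\end{lem}

\begin{proof}
The locus $Z^\fa$ is the union of the $E$ with $\fa\subset\mathfrak k_E$. So \eqref{elem} gives
\[\{Z/T^w\}=(\LL-1)^{-r_w}\sum_{\fa\subset\ft^w}f(\fa)[Z^\fa].\]
We have $\fa\subset\ft^w$ if and only if $w\in W_\fa$. Hence the coefficient of $f(\fa)[Z^\fa]$ in $\Phi_G(Z)$ is
\[\pi_W(\LL)\sum_{w\in W_\fa}\frac{\eps(w)}{\det(\LL-w\mid\ft)}.\]
Now apply Lemma \ref{molien} to $G_\fa$.
\end{proof}

\begin{lem}\label{ind}
Let $P$ be a parabolic subgroup with Levi subgroup $H\supset T$, and let $Z$ be a $P$-variety. Then
\[\Phi_G(G\times^PZ)=|W/W_H|\,[G/P]\,\Phi_H(Z)\qquad\text{in }\KV[u].\]
\end{lem}

\begin{proof}
Choose representatives $v$ for $W/W_H$. The Bruhat decomposition partitions $G\times^PZ$ into the $T$-varieties $A_v\times vZ$. Here $A_v\subset G/P$ is the Schubert cell through $vP$, which is a linear representation of $T$, and $vZ$ is $Z$ with $t$ acting as $v^{-1}tv$. The union
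\[Z'=\coprod_vA_v\times vZ\]
makes sense for every $T$-variety $Z$, and so do both sides of the claim. If $Z$ is elementary then so is $Z'$, as one sees by splitting $A_v$ into coordinate tori.

We first reduce to the elementary case. Choose a partition \eqref{slice} for the action of $T$. Each side of the claim is the sum over $\alpha$ of $[O_\alpha]$ times its value on $T/S_\alpha$. By \eqref{elem}, this value depends only on the subspace $\fs_\alpha\subset\ft$ given by the identity component of $S_\alpha$. Let $z_\fs$ be the sum of the $[O_\alpha]$ with $\fs_\alpha=\fs$. Then $z_\fs u^{\dim\fs}$ is the orbit class of the set of points whose connected stabilizer is the subtorus $\fs$. The normalizer of $T$ in $H$ permutes these sets, so $z_\fs$ is constant on $W_H$-orbits of subspaces. It therefore suffices to prove the claim when $Z$ is the disjoint union of the $T/S$, with $S$ running through one $W_H$-orbit of subtori. In this case $Z$ is elementary, and $[Z^\fa]$ is a $W_H$-invariant function of $\fa$.

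Choose one set $\mathcal F$ as in Lemma \ref{mob} for both $Z$ and $Z'$. For $\fa\in\mathcal F$ we have
\[[Z'^{\,\fa}]=\sum_v[A_v^\fa]\,[Z^{v^{-1}\fa}].\]
The second factor is constant on each $W_\fa$-orbit $\Omega\subset W/W_H$. The connected components of $(G/P)^\fa$ are the flag varieties $G_\fa vP/P$ of $G_\fa$, one for each such orbit. The component belonging to $\Omega$ is the union of the affine spaces $A_v^\fa$ with $v\in\Omega$. Put $W_{\fa,v}=W_\fa\cap vW_Hv^{-1}$. Then this component has class $\pi_{W_\fa}(\LL)/\pi_{W_{\fa,v}}(\LL)$, while $|\Omega|=|W_\fa|/|W_{\fa,v}|$. It follows that
\[\rho(W_\fa)\sum_{v\in\Omega}[A_v^\fa]=\sum_{v\in\Omega}\rho(W_{\fa,v}).\]
The group $W_{\fa,v}$ is conjugate under $v$ to $(W_H)_{v^{-1}\fa}$. Using the $W$-invariance of $f$, we get
\begin{align*}
\sum_\fa f(\fa)\rho(W_\fa)[Z'^{\,\fa}]&=\sum_v\sum_\fa f(\fa)\,\rho\big((W_H)_{v^{-1}\fa}\big)[Z^{v^{-1}\fa}]\\
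&=|W/W_H|\sum_\fa f(\fa)\,\rho\big((W_H)_\fa\big)[Z^\fa].
\end{align*}
By Lemma \ref{mob} for $G$ and for $H$, this is the claim.
\end{proof}

\subsection{The formula}

\begin{thm}\label{main}
For every connected reductive group $G$ and every $G$-variety $Y$ with a linearization, the following identity holds in $\KV[u]$:
\[\sum_{w\in W}c_w(\LL)\,\{Y^\sst(T^w)/T^w\}=\sum_{w\in W}c_w(\LL)\,\{Y^\sst(G)/T^w\}.\]
\end{thm}

\begin{proof}
Let $G\times\Gm$ act on $V=V'\oplus V''$, with $\Gm$ scaling $V'$, and let $\chi$ be the projection to $\Gm$. Let $\widetilde Y\to Y$ be the $\Gm$-torsor pulled back from $(V'\setminus0)\times V''$. Then $\widetilde Y^\sst(H\times\Gm)$ is the preimage of $Y^\sst(H)$. Passing from $(Y,G)$ to $(\widetilde Y,G\times\Gm)$ does not change the $c_w$. It does not change the orbit classes either, since the torsor is trivial over the $O_\alpha$ after refining \eqref{slice}.

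It thus suffices to prove the identity for an equivariant morphism $Y\to V$ to a representation and a rational character $\chi$. We do this by induction on $\dim G+\dim V$. Denote the left hand side by $\Psi_G(Y)$. The right hand side is $\Phi_G(Y^\sst(G))$.

Let $\mathfrak z\subset\ft$ be the space of central cocharacters which act trivially on $V$. It lies in every $\ft^w$. If $\chi$ does not vanish on $\mathfrak z$, all semistable loci are empty and there is nothing to prove. So we assume that $\chi$ vanishes on $\mathfrak z$.

For $\beta\in\ft$ let $Y_\beta$ be the preimage of $V_\beta$. It is a $G_\beta$-variety, and $p_\beta$ gives an equivariant morphism $Y_\beta\to V^\beta$. Its semistable loci are always taken with respect to this morphism and to $\chi_\beta$. We compute $\Phi_G(Y)$ in two ways.

First we apply Theorem \ref{hess} to the torus $T^w$, with the inner product restricted to $\ft^w$. This gives a finite $T^w$-invariant partition
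\[Y=\coprod_{\beta\in\ft^w}Y_\beta^\sst(T^w).\]
We take orbit classes, multiply by $c_w(\LL)$ and sum over $w$. The condition $\beta\in\ft^w$ means $w\in W_\beta$. So \eqref{levi} yields
\begin{equation}\label{way1}
\Phi_G(Y)=\sum_{\beta\in\ft}[G/P_\beta]\,\Psi_{G_\beta}(Y_\beta)=\sum_{\beta\in\ft/W}|W/W_\beta|\,[G/P_\beta]\,\Psi_{G_\beta}(Y_\beta).
\end{equation}
The second equality holds because the normalizer of $T$ identifies the data for $W$-conjugate $\beta$.

Next we apply Theorem \ref{hess} to $G$. Pulling back to $Y$, we get an equivariant bijective morphism
\[\coprod_{\beta\in\ft/W}G\times^{P_\beta}Y_\beta^\sst(G_\beta)\longrightarrow Y.\]
By Lemma \ref{ind},
\begin{equation}\label{way2}
\Phi_G(Y)=\sum_{\beta\in\ft/W}|W/W_\beta|\,[G/P_\beta]\,\Phi_{G_\beta}\big(Y_\beta^\sst(G_\beta)\big).
\end{equation}

If $\beta\notin\mathfrak z$, then $\dim G_\beta+\dim V^\beta<\dim G+\dim V$, and the terms for $\beta$ in \eqref{way1} and \eqref{way2} agree by induction. If $0\neq\beta\in\mathfrak z$, then $\langle\chi_\beta,\beta\rangle=(\beta,\beta)\neq0$, and both terms vanish. Hence the terms for $\beta=0$ agree, which is the assertion.
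\end{proof}

\begin{kor}\label{loci}
For all $G$ and $Y$ as above, we have in $\KV$:
\[|W|\,[Y^\sst(G)]=\sum_{w\in W}g_w(\LL)\,[Y^\sst(T^w)].\]
\end{kor}

\begin{proof}
Replace $u^k$ by $(\LL-1)^{r-k}$ for $0\leq k\leq r$. This turns $c_w(\LL)\{Z/T^w\}$ into $g_w(\LL)[Z]$. Then use Lemma \ref{molien}.
\end{proof}

\begin{kor}\label{quot}
Suppose that $Y^\sst(G)\to M$ is a Zariski locally trivial principal $G$-bundle. Suppose also that each $T^w$ acts on $Y^\sst(T^w)$ with finite stabilizers and with a geometric quotient $M_w$. Then we have in $\KV$:
\[|W|\,[G/T]\,[M]=\sum_{w\in W}c_w(\LL)\,[M_w].\]
\end{kor}

\begin{proof}
Here $\{Y^\sst(G)/T^w\}=[G/T^w][M]=(\LL-1)^{r-r_w}[G/T][M]$. Apply Theorem \ref{main} and Lemma \ref{molien}.
\end{proof}

For example, let $G=\mathrm{SL}_2$ act on the space $Y=\PP^3$ of binary cubics. The $G$-semistable cubics are those with distinct roots, and the $T$-unstable ones form two disjoint lines. Corollary \ref{loci} reads
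\[2(\LL^3-\LL)=(1+\LL)\big([\PP^3]-2[\PP^1]\big)+(1-\LL)[\PP^3].\]

\section{The MPS formula for quivers with relations}\label{quivers}

\subsection{The formula}
We use the notation of Section \ref{qnot}. Let $Y\subset R_d(Q)$ be any $G_d$-stable locally closed subset. For instance, $Y$ can be the variety of representations satisfying given relations, or a fibre of the trace of a potential. In the first case the matrix entries of the relations are relations on $\widehat Q$, and they cut out $Y$ in $R_{\widehat d(\lambda)}(\widehat Q)$. Put
\[Y^\sst=Y\cap R_d^\sst(Q),\qquad Y^\lambda=Y\cap R^\sst_{\widehat d(\lambda)}(\widehat Q).\]
If $d$ is $\Theta$-coprime, we have the moduli spaces
\[M(Y)=Y^\sst/G_d,\qquad M_\lambda(Y)=Y^\lambda/G_{\widehat d(\lambda)}.\]
Let $\Fl_n$ be the variety of complete flags in $\C^n$, and put
\[a_\lambda=\eps_\lambda\,\frac{n!}{z_\lambda}\,\frac{[\Fl_n]}{\prod_j[\PP^{\lambda_j-1}]}\in\Z[\LL].\]

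\begin{thm}\label{rel}
For arbitrary $Q$, $d$, $\Theta$, $i$ and $Y$, we have in $\KV$:
\begin{equation}\label{q1}
n!\,[Y^\sst]=\sum_{\lambda\vdash n}a_\lambda\,(\LL-1)^{n-l(\lambda)}\,[Y^\lambda].
\end{equation}
If $d$ is $\Theta$-coprime, we also have in $\KV$:
\begin{equation}\label{q2}
n!\,[\Fl_n]\,\LL^{\binom n2}\,[M(Y)]=\sum_{\lambda\vdash n}a_\lambda\,[M_\lambda(Y)].
\end{equation}
\end{thm}

\begin{proof}
We form quotients in stages. Let $K$ be a connected normal subgroup of $G_d$, and let $X$ be the Proj of the ring of $K$-semi-invariants on $R_d(Q)$ with weights the powers of $\chi$. Twisting the action in degree $m$ by $\chi^{-m}$ makes $G_d/K$ act on this ring, and this linearizes $X$. For a reductive group $K\subset H\subset G_d$, the invariants of $H/K$ are the $H$-semi-invariants. So the $H$-semistable locus in $R_d(Q)$ is the preimage of $X^\sst(H/K)$.

For \eqref{q1} take $K=G'$. We apply Corollary \ref{loci} to $G=\GL_n$ and to the $K$-semistable part of $Y$, with its morphism to $X$. There are $n!/z_\lambda$ permutations $w$ of cycle type $\lambda$. For each of them $T^w$ is conjugate to $T_\lambda$, and
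\[\det(\LL-w\mid\ft/\ft^w)=\prod_j[\PP^{\lambda_j-1}].\]
So $a_\lambda$ is the sum of the corresponding $c_w(\LL)$, and \eqref{q1} follows.

For \eqref{q2} take $K=G'\times T_{(n)}$. Then $G=G_d/K=\mathrm{PGL}_n$ acts on $M_{(n)}(Y)\subset X$. By coprimality, the stabilizer in $G'\times T_\lambda$ of a point of $Y^\lambda$ consists of scalars, and these lie in $K$. Hence $T_\lambda/T_{(n)}$ acts freely on its semistable locus in $M_{(n)}(Y)$, with quotient $M_\lambda(Y)$. Since $d$ is indivisible, $M(Y)$ carries a universal representation \cite[Proposition 5.3]{king}. The $G$-semistable locus in $M_{(n)}(Y)$ is the bundle of projective frames of its component at $i$, and is therefore Zariski locally trivial over $M(Y)$. Now Corollary \ref{quot} applies, with $[G/T]=\LL^{\binom n2}[\Fl_n]$.
\end{proof}

In the localized ring of \cite{rsw}, we may divide \eqref{q1} by $n!\,\LL^{-\binom n2}[G_d]$. This gives
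\[\LL^{\binom n2}\frac{[Y^\sst]}{[G_d]}=\sum_{\lambda\vdash n}\frac{\eps_\lambda}{z_\lambda\prod_j[\PP^{\lambda_j-1}]}\,\frac{[Y^\lambda]}{[G_{\widehat d(\lambda)}]},\]
which for $Y=R_d(Q)$ is \cite[Theorem 3.5]{rsw}. To make all vertices thin at once, one applies Corollaries \ref{loci} and \ref{quot} directly to the group $G_d/\Gm$. Unlike the localized identity, \eqref{q2} can be specialized at $\LL=1$:

\begin{kor}\label{cat}
Let $d$ be $\Theta$-coprime. Let $\varphi$ be a ring homomorphism from $\KV$ to a $\Q$-algebra with $\varphi(\LL)=1$. Then
\[\varphi[M(Y)]=\sum_{\lambda\vdash n}\frac{\eps_\lambda}{z_\lambda\prod_j\lambda_j}\,\varphi[M_\lambda(Y)].\]
\end{kor}

Besides the Euler characteristic, this applies to the homomorphism of Bondal, Larsen and Lunts \cite{bll}. It takes values in the Grothendieck ring of pretriangulated categories, which we tensor with $\Q$, and it sends a smooth projective variety to its bounded derived category.

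\subsection{Optimality}

\begin{pro}\label{opt}
Fix $n$. Suppose that $b,b_\lambda\in\Z[\LL]$ satisfy
\[b\,[M(Y)]=\sum_{\lambda\vdash n}b_\lambda\,[M_\lambda(Y)]\]
for all $Q$ and $\Theta$, all $\Theta$-coprime $d$ with $d_i=n$, and all closed $G_d$-stable $Y$. Then this relation is a $\Z[\LL]$-multiple of \eqref{q2}.
\end{pro}

\begin{proof}
We first show that there is no non-trivial relation with $b=0$. In this step we replace all classes by their virtual Poincar\'e polynomials. Since $[Y^\lambda]=[G'](\LL-1)^{l(\lambda)-1}[M_\lambda(Y)]$, it suffices to find varieties $Y$ for which the functions $\lambda\mapsto[Y^\lambda]$ span all class functions on $S_n$ over $\Q(t)$.

Let $\nu\vdash n$ have $s$ parts. Let $Q$ consist of the vertex $i$ with two loops, and of vertices $j_1,\dots,j_s$, each joined to $i$ by one arrow in either direction. Choose simple representations $X^k$ of dimension $\nu_ki+j_k$. Let $d$ be the dimension vector of $\bigoplus_kX^k$, and $Y$ its orbit, which is closed. Put $\Theta(e)=e_{j_1}$. Then $d$ is $\Theta$-coprime. The destabilizing subrepresentations are the sums $\bigoplus_{k\in I}X^k$ with $1\in I\subsetneq\{1,\dots,s\}$.

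For a point of $Y$, consider those $I$ for which this subrepresentation is, at the vertex $i$, a sum of blocks of $\lambda$. The point lies in $Y^\lambda$ if and only if there is no such $I$. The set of these $I$ is closed under intersection. So the alternating count of its chains, including the empty chain, is $1$ if the set is empty and $0$ otherwise.

A chain $I_1\subsetneq\dots\subsetneq I_m$ defines a $\GL_n$-equivariant map from $Y$ to a partial flag variety $\Fl_\gamma$, where $\gamma$ is a composition of $n$ with $m+1$ parts. The number of flags in $\Fl_\gamma$ made of blocks of $\lambda$ is the value $\psi_\gamma(\lambda)$ of the permutation character of $S_n/S_\gamma$. Thus
\[[Y^\lambda]=[Y]\sum_{I_1\subsetneq\dots\subsetneq I_m}(-1)^m\frac{\psi_\gamma(\lambda)}{[\Fl_\gamma]}.\]
The chains with $m=s-1$ contribute a non-zero multiple of $\psi_\nu$. All other $\gamma$ have fewer parts. Since the $\psi_\nu$ form a basis of the class functions, the first claim follows.

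Eliminating $[M(Y)]$, we see that the given relation is a $\Q(\LL)$-multiple of \eqref{q2}. It remains to show that the $a_\lambda$ have no common factor in $\Z[\LL]$. The element $a_{(1^n)}=[\Fl_n]$ is a product of cyclotomic polynomials of orders $2\leq k\leq n$, the $k$-th one occurring $\lfloor n/k\rfloor$ times. The $k$-th one does not divide $a_\lambda$ if $\lambda$ has $\lfloor n/k\rfloor$ parts equal to $k$.
\end{proof}

\begin{rem}
For $n\geq2$, no formula of any kind recovers $[M(Y)]$ itself from the $[M_\lambda(Y)]$. By \cite{imou} there are projective varieties $Z_1$, $Z_2$ with $[Z_1]\neq[Z_2]$ and $\LL[Z_1]=\LL[Z_2]$. Embed both in a Grassmannian, viewed as the moduli space of a Kronecker quiver with $d=(1,n)$. Let $Y_k\subset R_d^\sst(Q)$ be the preimage of $Z_k$. Then $M(Y_k)=Z_k$, while $[M_\lambda(Y_k)]=[\GL_n/T_\lambda][Z_k]$ does not depend on $k$.
\end{rem}

\begin{rem}
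Coprimality cannot be dropped from \eqref{q2}. For a single vertex without arrows and $n=2$, the identity fails both for the moduli spaces of semistable representations and for those of stable ones. In the non-coprime case, Theorem \ref{main} and \eqref{q1} remain valid, but they do not compute the class of the coarse moduli space.
\end{rem}

\section{A correspondence between localization data and tropical curves}\label{trop}

For complete bipartite quivers, the abelian terms of the MPS formula are of the following form \cite[Sections 4 and 5]{rsw}. The vertex set is $N=I\sqcup J$, each vertex $q$ has a level $w_q\geq1$, and there are $w_iw_j$ arrows from $i\in I$ to $j\in J$. Put
\[m_i=(w_i,0),\qquad m_j=(0,w_j),\qquad m_A=\sum_{q\in A}m_q\quad(A\subset N).\]
As in \cite{rsw}, the two coordinates of $m_N$ are assumed coprime. For disjoint $B,C\subset N$, the number of arrows from $B$ to $C$ minus the number of arrows from $C$ to $B$ equals $m_B\wedge m_C$.

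Let $\theta$ be an additive function on the subsets of $A\subset N$ with $\theta(A)=0$. Let $\mathcal T$ be a set of arrows forming a spanning tree on $A$. For $\alpha\in\mathcal T$, let $x_\alpha$ be the value of $\theta$ on the component of $\mathcal T\setminus\alpha$ which contains the source of $\alpha$. Then $\theta(B)$ is the sum of the $x_\alpha$ over the arrows leaving $B$, minus the sum over those entering $B$. Hence the thin representation supported on $\mathcal T$ is $\theta$-stable if and only if all $x_\alpha$ are positive. The \emph{localization data} of \cite{rsw} are the spanning trees on $N$ which are stable for $\theta(B)=m_B\wedge m_N$.

Choose real numbers $\xi_q$ which are linearly independent over $\Q$, and put
\[\theta_p(A)=m_A\wedge p-\sum_{q\in A}\xi_q\quad(p\in\R^2),\qquad\ell_A=\{p:\theta_p(A)=0\}.\]
The $\ell_q$ form a generic arrangement of horizontal and vertical lines. By a \emph{curve on $A$} we mean a trivalent rational tropical curve with one outgoing edge and, for each $q\in A$, one incoming edge of weight $w_q$ on $\ell_q$, unbounded in direction $-m_q$. Orient its edges towards the outgoing end. By balancing and induction, an edge which is reached from exactly the incoming edges in $B$ lies on $\ell_B$ and has weighted direction $m_B$. A vertex merges two such edges, with sets $B$ and $C$, and has multiplicity $|m_B\wedge m_C|$. The multiplicity $\mathrm{Mult}(h)$ of a curve $h$ is the product over its vertices.

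Call $p\in\ell_A$ \emph{special for $A$} if $\theta_p(B)=0$ for some $\emptyset\neq B\subsetneq A$.

\begin{lem}\label{gen}
If $p$ is special for $A$, the unordered splitting $A=B\sqcup C$ into non-empty sets with $\theta_p(B)=\theta_p(C)=0$ is unique. Moreover $m_B\wedge m_C\neq0$, and $p$ is special neither for $B$ nor for $C$.
\end{lem}

\begin{proof}
By the choice of the $\xi_q$, the map $m:\Q^N\to\Q^2$ is injective on the kernel of $\theta_p:\Q^N\to\R$. So this kernel is spanned by the indicator functions of $B$ and $C$, and $m_B$, $m_C$ are linearly independent. The only subsets on which $\theta_p$ vanishes are therefore $\emptyset$, $B$, $C$ and $A$.
\end{proof}

For all disjoint $B$, $C$ with $m_B\wedge m_C>0$, fix an injection $\iota$ from the arrows $C\to B$ into the arrows $B\to C$. For example, order the arrows and match initial segments. Let $F(B,C)$ be the complement of the image of $\iota$; it has $m_B\wedge m_C$ elements. A \emph{labelling} of a curve $h$ chooses an element of $F(B,C)$ at each vertex, where $B$ and $C$ are the sets merged there. Thus $h$ has $\mathrm{Mult}(h)$ labellings.

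\begin{thm}\label{bij}
The injections $\iota$ determine an explicit bijection between localization data and labelled curves on $N$. In particular, exactly $\mathrm{Mult}(h)$ localization data correspond to each tropical curve $h$.
\end{thm}

\begin{proof}
Let $p\in\ell_A$ be a point which is not special for $A$. Let $\mathcal S_A(p)$ be the set of $\theta_p$-stable spanning trees on $A$. Let $\mathcal C_A(p)$ be the set of labelled curves on $A$ whose outgoing edge contains $p$. We construct bijections $\mathcal S_A(p)\simeq\mathcal C_A(p)$ by induction on $|A|$. For $|A|=1$ both sets have one element.

Let $|A|\geq2$, and move $p$ along $\ell_A$ in direction $m_A$. There are finitely many special points, and both sets are constant between them. Before the first one $\mathcal C_A(p)$ is empty, since the last vertex of a curve is a special point. So is $\mathcal S_A(p)$. Indeed, if a spanning tree exists then $A$ meets both $I$ and $J$. For $i\in A\cap I$ and $p$ far back we then have $\theta_p(i)<0$, whereas stability requires $\theta_p(i)>0$.

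Now let $p$ be special, with splitting $A=B\sqcup C$ named so that $m_B\wedge m_C>0$. Let $p^\pm=p\pm\delta m_A$ for small $\delta>0$. The curves which appear between $p^-$ and $p^+$ are those with last vertex $p$. Hence
\[\mathcal C_A(p^+)=\mathcal C_A(p^-)\ \sqcup\ \big(\mathcal C_B(p)\times\mathcal C_C(p)\times F(B,C)\big).\]

By Lemma \ref{gen}, the only values of $\theta$ which change sign at $p$ are those on $B$ and $C$, and $\theta_{p^+}(B)>0$. So a tree is stable at $p^+$ but not at $p^-$ if and only if it consists of a tree in $\mathcal S_B(p)$, a tree in $\mathcal S_C(p)$, and one arrow $B\to C$. The trees which are stable at $p^-$ but not at $p^+$ have the same description, with an arrow $\alpha:C\to B$ instead. In the latter trees replace $\alpha$ by $\iota(\alpha)$, and leave all other trees of $\mathcal S_A(p^-)$ unchanged. This embeds $\mathcal S_A(p^-)$ into $\mathcal S_A(p^+)$ and gives
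\[\mathcal S_A(p^+)\simeq\mathcal S_A(p^-)\ \sqcup\ \big(\mathcal S_B(p)\times\mathcal S_C(p)\times F(B,C)\big).\]
The bijection at $p^-$ and those for $B$ and $C$ at $p$ now define the bijection at $p^+$.

Finally take $A=N$ and $p$ far out in direction $m_N$. Then $\mathcal C_N(p)$ consists of all labelled curves on $N$. By coprimality, $m_B\wedge m_N\neq0$ for $\emptyset\neq B\subsetneq N$, and $\theta_p(B)$ has the same sign. So $\mathcal S_N(p)$ is the set of localization data.
\end{proof}

\begin{rem}
Moving the stability along the edges of a curve is the idea behind flow tree formulas, see \cite{ab}. A refinement of the numerical identity by Poincar\'e polynomials was proved by Filippini and Stoppa \cite{fs}. What turns wall-crossing into a bijection here is the exchange of $\alpha$ for $\iota(\alpha)$, a pivot step of the kind used in the network simplex method.
\end{rem}

\end{document}
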